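\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gn}{G(n;\alpha,\nu)}

\begin{document}
\title{Planar graphs, grids and other large subgraphs\\ of the KPKVB model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which large graphs occur as subgraphs of the random graph model of Krioukov et al., in which $n$ points are placed at random in a hyperbolic disk and nearby points are joined. The model has two parameters, $\alpha$ and $\nu$, which govern the tail of the degree sequence and the density. It is known to have a Hamilton cycle if $\alpha<1/2$ and $\nu$ is large, and to have isolated vertices if $\alpha>1/2$.

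We prove that for every $\alpha<1/2$ and large $\nu$, with high probability the model contains every $n$-vertex planar graph whose maximum degree is at most a small constant times $n$. The same holds for graphs with any fixed excluded minor. For bounded degrees we obtain a characterisation, valid for all $\alpha<1$. Given a class closed under subgraphs and disjoint unions, the model with large $\nu$ contains all members with up to $(1-\eps)n$ vertices if and only if the $m$-vertex members have separators of size $O(m^{1-\alpha})$. When $\alpha<1/2$ one can take $\eps=0$. In particular, the threshold for a spanning $d$-dimensional grid is $\alpha=1/d$.
\end{abstract}

\section{Introduction}

A graph \emph{contains} $H$ if it has a subgraph isomorphic to $H$, and it is \emph{universal} for a family if it contains every member. A \emph{separator} of an $m$-vertex graph is a set of vertices whose removal leaves no component with more than $m/2$ vertices.

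A basic problem about any random graph model is to determine which spanning and almost spanning graphs it contains. In the Erd\H{o}s--R\'enyi model, large constant average degree gives all almost spanning trees of bounded degree~\cite{AKS}, and logarithmic average degree gives all spanning ones~\cite{Mont}. A spanning square grid needs average degree of order $\sqrt n$~\cite{Riordan}. For Euclidean random geometric graphs, spanning trees were studied in~\cite{ELMW}, and Espuny D\'iaz~\cite{ED} recently related the thresholds of many spanning structures to their bandwidth. There is also a long line of work on sparse graphs that are built to be universal for planar graphs~\cite{BCEGS,BCLR,EJM}.

Here we treat this problem for the hyperbolic model of complex networks due to Krioukov, Papadopoulos, Kitsak, Vahdat and Bogu\~n\'a~\cite{KPKVB}, known as the \emph{KPKVB model} or the \emph{hyperbolic random graph}.

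\subsection*{The KPKVB model}

Fix $\alpha,\nu>0$, and for $n>\nu$ put $R=2\ln(n/\nu)$. Choose $n$ independent points of the hyperbolic plane of curvature $-1$, each with polar coordinates $(r,\theta)$ of density
\[
\frac{\alpha\sinh\alpha r}{2\pi(\cosh\alpha R-1)},\qquad 0\le r<R,\quad 0<\theta\le2\pi .
\]
These points are the vertices of $\Gn$, and two of them are adjacent if their distance is at most $R$. An event holds \emph{a.a.s.} if its probability tends to one as $n\to\infty$.

Gugelmann, Panagiotou and Peter~\cite{GPP} proved that for $\alpha>1/2$ the average degree is bounded and the degrees follow a power law with exponent $2\alpha+1$. In this range a.a.s.\ a positive proportion of the vertices is isolated. Bode, Fountoulakis and M\"uller showed that a.a.s.\ there is a giant component if $\alpha<1$ and none if $\alpha>1$~\cite{BFMgiant}, and that the graph is connected if $\alpha<1/2$~\cite{BFMconn}. Bl\"asius, Friedrich and Krohmer~\cite{BFK} found separators of size $O(n^{1-\alpha})$ for $1/2<\alpha<1$.

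The closest earlier work is by Fountoulakis, Mitsche, M\"uller and Schepers~\cite{FMMS}. For $\alpha<1/2$ they proved that a.a.s.\ there is a Hamilton cycle if $\nu$ is large, while for small $\nu$ every matching misses more than one vertex. We know of no earlier result that embeds a prescribed spanning graph in the model, other than a cycle or its subgraphs.

\subsection*{Our results}

Our first theorem says that, up to the value of $\nu$, spanning planar graphs are no harder to find than a perfect matching, even if their degrees are very large.

\begin{thm}\label{thm:minor}
For every $0<\alpha<1/2$ and $t\in\mathbb N$ there is $\nu_1=\nu_1(\alpha,t)$ such that the following holds for all $\nu\ge\nu_1$. A.a.s.\ $\Gn$ contains every $n$-vertex $K_t$-minor-free graph with maximum degree at most $n/(8\nu)^2$.
\end{thm}

The case $t=5$ covers all planar graphs with this degree bound. By the results above, the conclusion fails for $\alpha>1/2$, and it fails for small $\nu$. Some bound on the degree is also needed, since a.a.s.\ there is no spanning star (Proposition~\ref{prop:star}).

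For bounded degrees we can say exactly which classes appear, and we can include the sparse regime $1/2<\alpha<1$.

\begin{thm}\label{thm:sep}
Let $0<\alpha<1$. Let $\Cc$ be a class of graphs of bounded maximum degree that contains the one-vertex graph and is closed under subgraphs and disjoint unions. The following are equivalent.
\begin{enumerate}
\item[(i)] There is $K$ such that every $m$-vertex graph in $\Cc$ has a separator of size at most $Km^{1-\alpha}$.
\item[(ii)] For every $\eps>0$ and all sufficiently large $\nu$, a.a.s.\ $\Gn$ contains every graph in $\Cc$ with at most $(1-\eps)n$ vertices.
\item[(iii)] There are $\eps,\nu>0$ such that, for all large $n$, each graph in $\Cc$ with at most $\eps n$ vertices is contained in $\Gn$ with probability at least $1/2$.
\end{enumerate}
If $\alpha<1/2$, they are also equivalent to
\begin{enumerate}
\item[(iv)] For all sufficiently large $\nu$, a.a.s.\ $\Gn$ contains every graph in $\Cc$ with at most $n$ vertices.
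\end{enumerate}
\end{thm}

For example, when $1/2<\alpha<1$, a large constant average degree gives a cycle of length $(1-\eps)n$ and all almost spanning trees of bounded degree. The theorem also covers classes whose separators are exactly of the critical order, such as the following one when $\alpha=1/d$.

\begin{cor}\label{cor:grid}
Let $d\ge2$, $0<\alpha<1$ and $\eps>0$. If $\alpha>1/d$, then for every $\nu$ a.a.s.\ $\Gn$ contains no grid $[k]^d$ with $k^d\ge\eps n$. If $\alpha\le1/d$ and $\nu$ is large, then a.a.s.\ it contains every subgraph of $\mathbb Z^d$ with at most $(1-\eps)n$ vertices. If in addition $\alpha<1/2$, this holds with $n$ in place of $(1-\eps)n$.
\end{cor}

We leave two questions open. Does (i) imply (iv) when $\alpha=1/2$? For the class of graphs with maximum degree two, this includes a question from~\cite{FMMS}. And what replaces condition (i) for classes of unbounded degree that have no excluded minor?

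\medskip
\textbf{Outline of proof.}
Each vertex has a weight, and adjacency amounts to the angular distance being small compared with the product of the weights. For the negative results we cut the disk along equally spaced rays and count the vertices needed to cover the cut edges.

For the positive results we sort the vertices into dyadic tiles by angle and weight. When $\alpha<1/2$, a tile with too few vertices can borrow from the tiles above it. The tiling and the idea of passing a shortage upwards are due to~\cite{FMMS}. We control all shortages at once through Hall's theorem and a union bound over subtrees, a device also used in the analysis of Path ORAM~\cite{ORAM}. This yields a regular structure on the whole vertex set, into which we embed $H$ by repeated splitting.

For bounded degrees the embedding follows the method of Bhatt, Chung, Leighton and Rosenberg~\cite{BCLR}. For large degrees we use the product form of the adjacency rule. A separator vertex of degree $k$ is given $k$ times the weight that its neighbours are given, and the total cost is then controlled by a separator theorem with vertex costs $\sqrt k$.

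\section{Preliminaries}

Throughout, $0<\alpha<1$ and $n$ is large. The \emph{weight} of a point $v=(r,\theta)$ is $w_v=e^{(R-r)/2}\ge1$. We fix the constants
\[
\beta=1-2\alpha,\qquad a=\tfrac1{16}\,\alpha(1-e^{-2\alpha})4^{-\alpha}\le\tfrac1{16},\qquad A=\frac{5}{1-4^{-\alpha}} .
\]

\subsection{Probabilistic preliminaries}

We use Chernoff's bound in the following form (see~\cite[Chapter 2]{JLR}).

\begin{lemma}\label{lem:chernoff}
Let $X$ be a sum of independent indicator variables. If $\E X\ge\lambda$, then $\pr(X\le\lambda/2)\le e^{-\lambda/8}$. If $\E X\le\lambda$, then $\pr(X\ge2\lambda)\le e^{-\lambda/3}$.
\end{lemma}

\begin{lemma}\label{lem:weights}
The weight $w$ of a vertex satisfies $\pr(w\ge x)\le x^{-2\alpha}$ for all $x>0$, and $\pr(x\le w<2x)\ge16a\,x^{-2\alpha}$ for $1\le x\le n/(4\nu)$.
\end{lemma}

\begin{proof}
For $0\le\rho\le R$ we have $\pr(r\le\rho)=\sinh^2(\alpha\rho/2)/\sinh^2(\alpha R/2)\le e^{-\alpha(R-\rho)}$, which gives the first bound. The second event says that $r$ lies in an interval of length $2\ln2>1$, on which $r\ge1$ and $R-r\le2\ln(2x)$. There the density of $r$ is at least $\alpha(1-e^{-2\alpha})e^{-\alpha(R-r)}\ge16a\,x^{-2\alpha}$.
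\end{proof}

\subsection{Geometric preliminaries}

Estimates of the next kind are standard (see for instance~\cite{GPP}). We need one that is valid in the whole disk.

\begin{lemma}\label{lem:adj}
Let $R\ge1$, and let $u,v$ be points of the disk at angular distance $\theta\in[0,\pi]$. If $\theta\le\nu w_uw_v/n$, then $u$ and $v$ are adjacent. If they are adjacent, then $\theta\le6\nu w_uw_v/n$.
\end{lemma}

\begin{proof}
Let $r\le r'$ be the two radii, so that $\nu w_uw_v/n=e^{(R-r-r')/2}$. By the hyperbolic law of cosines, the distance between $u$ and $v$ has hyperbolic cosine
\begin{equation}\label{eq:cos}
\cosh(r'-r)+2\sin^2(\theta/2)\sinh r\sinh r' .
\end{equation}
If $\theta\le e^{(R-r-r')/2}$, the second term is at most $\frac14e^{R-r}\sinh r\le\frac14e^R(1-e^{-r})$. The first claim follows, because
\[
\cosh R-\cosh(r'-r)\ge\cosh R-\cosh(R-r)=\tfrac12e^R(1-e^{-r})(1-e^{r-2R})\ge\tfrac14e^R(1-e^{-r}).
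\]
The second claim is trivial if $r<1$, as $6e^{-1/2}>\pi$. Otherwise $\sinh r\sinh r'\ge0.16\,e^{r+r'}$ and $\sin(\theta/2)\ge\theta/\pi$. Adjacency then gives $0.32\,(\theta/\pi)^2e^{r+r'}\le e^R$, which is enough.
\end{proof}

\subsection{Graph-theoretic preliminaries}

By a theorem of Mader~\cite{Mader}, a $K_t$-minor-free graph on $m$ vertices has at most $2^tm$ edges.

Given a graph $F$ and costs $c:V(F)\to(0,\infty)$, write $c(S)=\sum_{v\in S}c(v)$ and $\mu(S)=\sum_{v\in S}c(v)^2$, and let $\mu(F)=\mu(V(F))$. A \emph{$c$-separator} of $F$ is a set $S$ such that every component $U$ of $F-S$ has $\mu(U)\le\mu(F)/2$. For planar graphs, and up to the constant, the next lemma is due to Djidjev~\cite{Djidjev}. The proof is that of Alon, Seymour and Thomas~\cite{AST} with costs inserted.

\begin{lemma}\label{lem:ast}
Every $K_t$-minor-free graph $F$ has a $c$-separator $S$ with $c(S)\le t^{3/2}\mu(F)^{1/2}$.
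\end{lemma}

\begin{proof}
Put $\sigma=(t\mu(F))^{1/2}$ and suppose that the lemma fails. Then for every $S$ with $c(S)\le t\sigma$, the graph $F-S$ has a unique component $U(S)$ with $\mu(U(S))>\mu(F)/2$. This component can only shrink when $S$ grows.

A \emph{configuration} consists of $j\ge0$ disjoint, connected, pairwise adjacent sets $T_1,\dots,T_j$ and subsets $Z_l\subseteq T_l$ with $c(Z_l)\le\sigma$, such that $U=U(Z)$ is disjoint from every $T_l$, where $Z=\bigcup_lZ_l$. Note that $j<t$, so $U(Z)$ is defined. Choose a configuration with $|U|$ minimal and, subject to this, with $j$ minimal. The set $N_l$ of neighbours of $T_l$ in $U$ is nonempty, since otherwise we could discard $T_l$.

No nonempty connected set $T\subseteq U$ with $c(T)\le\sigma$ meets every $N_l$, since otherwise $T_{j+1}=Z_{j+1}=T$ would make $U$ smaller. Single vertices cost at most $\sigma$, so $j\ge2$. Take $j-1$ disjoint copies of $F[U]$, with the same costs. For $1\le l\le j-2$ and each vertex of $N_{l+1}$, join its versions in copies $l$ and $l+1$. Call $N_1$ in the first copy the source, and $N_j$ in the last copy the sink. A path from source to sink projects to a connected set that meets every $N_l$, so it costs more than $\sigma$.

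Let $\lambda(x)$ be the least cost of a path from the source to $x$, counting both ends. For $0<\tau\le\sigma$, the set $Y_\tau=\{x:\lambda(x)-c(x)<\tau\le\lambda(x)\}$ meets every path from source to sink, namely in its first vertex with $\lambda\ge\tau$. Moreover $\int_0^\sigma c(Y_\tau)\,d\tau\le t\mu(F)=\sigma^2$, so some $Y_\tau$ costs at most $\sigma$. Let $Y\subseteq U$ be its projection. No component of $F[U]-Y$ meets every $N_l$. Hence $U'=U(Z\cup Y)$ misses $N_l$ for some $l$.

Let $T_l'$ be the component of $F[T_l\cup(U\setminus U')]$ that contains $T_l$. Put $Z_l'=Y\cap T_l'$, $Z'=(Z\setminus Z_l)\cup Z_l'$ and $W=U\setminus T_l'$. Then $U'\subseteq W\subsetneq U$, as $N_l\subseteq T_l'$. Suppose that $x\notin W$ is adjacent to $y\in W$. If $x\notin T_l'$, then $x\in Z\setminus Z_l$. If $x\in T_l'$, then $y\in U'$, so $x\notin T_l$, and therefore $x\in Z_l'$. In both cases $x\in Z'$. Since $U(Z')\supseteq U'$, it follows that $U(Z')\subseteq W$. Replacing $T_l,Z_l$ by $T_l',Z_l'$ thus gives a configuration with smaller $U$, a contradiction.
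\end{proof}

The following is a version of the standard passage from separators to bisections that respect a colouring; compare~\cite{BCLR}.

\begin{lemma}\label{lem:split}
Let $0<\gamma<1$, and suppose that every nonempty induced subgraph $F'$ of $F$ has a $c$-separator of cost at most $K\mu(F')^\gamma$. Let $\phi:V(F)\to[0,\phi_0]$, and let $0\le s\le|V(F)|$ be an integer. Then there are a partition $V(F)=Q_0\cup Q_1$ with $|Q_0|=s$, and a set $S$ meeting every edge between $Q_0$ and $Q_1$, such that
\[
c(S)\le\frac{2K\mu(F)^\gamma}{1-2^{-\gamma}}\qquad\text{and}\qquad
\sum_{v\in Q_j}\phi(v)\le\frac{|Q_j|}{|V(F)|}\sum_{v\in V(F)}\phi(v)+\phi_0\quad(j=0,1).
\]
\end{lemma}

\begin{proof}
Order $V(F)$ as follows. Remove a $c$-separator as in the hypothesis, list the components one after another, each in its recursively defined order, and put the separator last. An initial segment splits at most one component. So, by induction, the edges leaving it are all met by a set of cost at most $K\mu(F)^\gamma(1+2^{-\gamma}+2^{-2\gamma}+\cdots)$.

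Now regard the order as cyclic and consider the intervals of $s$ consecutive vertices. An edge leaving such an interval leaves one of two initial segments, which gives the bound on $c(S)$. The average sum of $\phi$ over these intervals is $s/|V(F)|$ times its total sum, and a shift by one position changes the sum by at most $\phi_0$. Let $Q_0$ be an interval whose sum is within $\phi_0$ of the average.
\end{proof}

\section{Non-existence of subgraphs with large separators}

The necessity of condition (i) comes from the following statement, which extends the separator bound of~\cite{BFK} to all $\alpha<1$ and all scales.

\begin{thm}\label{thm:cut}
For all $0<\alpha<1$ and $\nu>0$ there is $C=C(\alpha,\nu)$ with the following property. For $1\le m\le n$ there is a random set $S$ with $\E|S|\le Cnm^{-\alpha}$ such that every component of $\Gn-S$ has at most $m/2$ vertices.
\end{thm}

\begin{proof}
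For $m<4$ take all vertices. Otherwise cut the disk into $\lceil8n/m\rceil\le9n/m$ equal sectors. Let $S_1$ be the set of vertices $v$ at angular distance at most $6\nu w_v^2/n$ from the boundary ray of a sector. By Lemma~\ref{lem:adj}, every edge between different sectors has its heavier endpoint in $S_1$. Angle and weight are independent, so Lemma~\ref{lem:weights} gives
\[
\pr(v\in S_1)\le\E\min\Big\{1,\frac{18\nu w_v^2}{m}\Big\}\le\int_0^1\Big(\frac{my}{18\nu}\Big)^{-\alpha}dy=\frac{(18\nu/m)^\alpha}{1-\alpha}.
\]
Let $S_2$ be the set of vertices in sectors with more than $m/2$ vertices. The number of other vertices in the sector of $v$ is binomial with mean at most $m/8$. Hence $\pr(v\in S_2)\le e^{-m/24}$ by Lemma~\ref{lem:chernoff}, and $S=S_1\cup S_2$ is as required.
\end{proof}

\begin{proof}[Proof that (iii) implies (i) in Theorem~\ref{thm:sep}]
Let $F\in\Cc$ have $m$ vertices. For large $n$, let $H\in\Cc$ consist of $\lfloor\eps n/m\rfloor\ge\eps n/(2m)$ disjoint copies of $F$. By Markov's inequality, $|S|\le3Cnm^{-\alpha}$ with probability at least $2/3$. With positive probability this holds and $\Gn$ contains $H$. Then some copy of $F$ has at most $6C\eps^{-1}m^{1-\alpha}$ vertices in $S$, and these vertices form a separator of it.
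\end{proof}

\begin{prop}\label{prop:star}
For all $0<\alpha<1$ and $\nu>0$, a.a.s.\ no vertex of $\Gn$ is adjacent to all the others.
\end{prop}

\begin{proof}
Let $\rho=n^{-1/2}$. The expected number of vertices of radius less than $\rho$ is $O(n^{-2\alpha})$, so a.a.s.\ there is none. Each of six equal sectors a.a.s.\ has a vertex of radius $r'>R-\rho/4$, as their number is binomial with mean of order $\sqrt n$. Every vertex is at angular distance at least $2\pi/3$ from one of these six. For such a pair,~\eqref{eq:cos} is at least $\cosh r'+\frac12\rho\sinh r'$, which exceeds $\cosh r'+\frac14\rho\sinh R\ge\cosh R$.
\end{proof}

\section{Existence of large subgraphs for sufficiently large $\nu$}

We first define two deterministic structures and embed graphs into them. We then find both structures in $\Gn$.

\subsection{Tiles, scaffolds and towers}

Fix a positive integer $h$ and put $\ell=n/2^h$. For $0\le i\le h$, a \emph{tile of level $i$} is an interval $I=[j2^i,(j+1)2^i)\subseteq[0,2^h)$ with $j$ an integer; its length is $|I|=2^i$. Any two tiles are nested or disjoint, so the tiles form a binary tree.

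Let $\alpha<1/2$, $0\le g\le h$ and $\kappa\ge1$. An \emph{$(h,g,\kappa)$-scaffold} in an $n$-vertex graph $G$ is a partition of $V(G)$ into \emph{bags} $B_I$, one for each tile, with two properties.
\begin{enumerate}
\item[(S1)] If $I$ has level $i\le g$, then $a\ell2^{\beta i}\le|B_I|\le5\ell2^{\beta i}$. If $i>g$, then $B_I=\emptyset$.
\item[(S2)] Distinct vertices $u\in B_I$ and $v\in B_J$ are adjacent whenever some tile $L\supseteq I\cup J$ has $|L|\le\kappa|I||J|$.
\end{enumerate}
If $I$ has level $i$ and $j\le\min\{i,g\}$, then summing (S1) gives
\begin{equation}\label{eq:sizes}
a\ell2^{i-2\alpha j}\le\sum_{J\subseteq I,\ |J|=2^j}|B_J|\le\sum_{J\subseteq I,\ |J|\ge2^j}|B_J|\le A\ell2^{i-2\alpha j}.
\end{equation}

The second structure makes sense for all $\alpha<1$ and need not be spanning. Let $p=2q$ be a positive even integer, and put $y_k=\ell2^{pk-\alpha p(k-1)}$. A \emph{$(p,\ell)$-tower} in $G$ is a rooted tree whose nodes $I$ carry disjoint \emph{blocks} $\hat B_I\subseteq V(G)$ and integer \emph{ranks} $k\ge1$. A node of rank $k$ has at most $2^p$ children, all of rank $k-1$. Writing $\hat s_I$ for the total size of the blocks of $I$ and its descendants, we require the following for each node $I$ of rank $k$.
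\begin{enumerate}
\item[(T1)] $ay_k\le|\hat B_I|\le Ay_k$ and $\hat s_I\le A\ell2^{pk}$.
\item[(T2)] If $k\ge2$, then $\hat s_I-|\hat B_I|\ge a\ell2^{pk}$.
\item[(T3)] The blocks of $I$ and of its children together form a clique.
\end{enumerate}
The \emph{size} of the tower is the total size of its blocks. In the towers that we construct, $p$ divides $h$ and the nodes of rank $k$ are tiles of level $pk$.

\begin{lemma}\label{lem:totower}
Suppose that $\alpha<1/2$, that $p$ divides $h$, and that $g\ge h/2$. Then a graph with an $(h,g,4^p)$-scaffold has a $(p,\ell)$-tower of size $n$.
\end{lemma}

\begin{proof}
The nodes of rank $k$ are all tiles $I$ of level $pk$, for $1\le k\le h/p$. Let $\hat B_I$ be the union of the bags $B_J$ with $J\subseteq I$ of level in $[q(k-1),qk)$. For the root, include all higher levels too. These blocks partition the vertex set. Both (T1) and (T2) follow from~\eqref{eq:sizes} with $j=q(k-1)$ and $j=0$. The blocks in (T3) consist of bags inside $I$ of level at least $q(k-2)$. Since $4^p2^{2q(k-2)}=|I|$, they form a clique by (S2).
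\end{proof}

\subsection{A procedure for embedding graphs of bounded degree}

\begin{lemma}\label{lem:bounded}
Let $\Cc$ be as in Theorem~\ref{thm:sep} and satisfy (i). For every sufficiently large even $p$ there is $\ell_0$ such that the following holds for $\ell\ge\ell_0$. A graph with a $(p,\ell)$-tower of size $s$ contains every $H\in\Cc$ with at most $s$ vertices.
\end{lemma}

\begin{proof}
Let $\Delta$ bound the degrees in $\Cc$, and put $K'=2K/(1-2^{\alpha-1})$. After adding isolated vertices, $H$ has exactly $s$ vertices. We work downwards from the root. A node $I$ of rank $k$ receives a set $Q_I\subseteq V(H)$ of size $\hat s_I$ and a set $M_I\subseteq Q_I$ of \emph{marked} vertices with $|M_I|\le ay_k$. The root receives $V(H)$, with nothing marked.

At the node $I$, choose $P_I$ with $M_I\subseteq P_I\subseteq Q_I$ and $|P_I|=|\hat B_I|$, and map it bijectively to $\hat B_I$. If $k=1$, then $P_I=Q_I$. Otherwise let $N$ be the set of neighbours of $P_I$ in $Q_I\setminus P_I$, so that $|N|\le\Delta Ay_k$. Partition $Q_I\setminus P_I$ into sets $Q_J$ of size $\hat s_J$, one for each child $J$, by splitting them off one at a time. Each split uses Lemma~\ref{lem:split} with $c\equiv1$, $\gamma=1-\alpha$ and $\phi$ the indicator of $N$. Mark a vertex of $Q_J$ if it lies in $N$ or has a neighbour in the set of another child.

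There are at most $2^p$ splits, so (T1) and (T2) give
\[
|M_J|\le\frac{\hat s_J\,|N|}{\hat s_I-|\hat B_I|}+2^p+2^p\Delta K'\big(A\ell2^{pk}\big)^{1-\alpha}
\le y_{k-1}\Big(\frac{\Delta A^2}{a}2^{-\alpha p}+\frac{2^p}{\ell}+\frac{4^p\Delta K'A}{\ell^{\alpha}}\Big).
\]
Here we used $y_k=2^{(1-\alpha)p}y_{k-1}$ and $y_{k-1}\ge\max\{\ell,\ \ell2^{(1-\alpha)pk-p}\}$. Taking first $p$ and then $\ell_0$ large makes the right-hand side at most $ay_{k-1}$, so the procedure can continue.

Consider an edge $uv$ of $H$, and let $I$ be the lowest node with $u,v\in Q_I$. Each of $u$ and $v$ either lies in $P_I$ or is marked in a child of $I$. So both are mapped into the clique of (T3).
\end{proof}

\subsection{A procedure for embedding minor-free graphs}

The previous procedure moves all neighbours of a block into the next blocks down, which is impossible when the degrees are large. Instead we record for each vertex how high it has to be placed.

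\begin{lemma}\label{lem:minor}
For all $0<\alpha<1/2$ and $t\in\mathbb N$ there are $\ell_0\ge1$ and $\kappa$ such that the following holds for $\ell\ge\ell_0$. A graph with an $(h,g,\kappa)$-scaffold contains every $n$-vertex $K_t$-minor-free graph $H$ with maximum degree at most $2^{2g-h}$.
\end{lemma}

\begin{proof}
We may assume that $H$ has an edge, so that $2^{2g-h}\ge1$. Put $D=2^{t+2}A/a$ and take $\kappa\ge4D$. Let $D_i=D2^{2\alpha i}$ for $i\le g$, and $D_i=2^{2g-h}$ for $i>g$. For a tile $I$ of level $i$, let $s_I=\sum_{J\subseteq I}|B_J|$. By~\eqref{eq:sizes} we have $a\ell2^i\le s_I\le A\ell2^i$.

Each vertex $v$ of $H$ has a \emph{demand} $\xi(v)$, which starts at $0$ and can only increase. We process the tiles from the top down. When we reach a tile $I$ of level $i$, it has received a set $Q_I\subseteq V(H)$ of size $s_I$ such that
\begin{equation}\label{eq:inv}
\max_{v\in Q_I}\xi(v)\le2^{\min\{i,g\}}\qquad\text{and}\qquad\sum_{v\in Q_I}\xi(v)^{2\alpha}\le\rho_is_I .
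\end{equation}
The numbers $\rho_i$ are defined below. They satisfy $\rho_h=0$ and $\rho_i\le a/(4A)$. The top tile receives $V(H)$.

\medskip\noindent\emph{Placing vertices.}
If $i=0$, put $P_I=Q_I$. If $i>g$, put $P_I=\emptyset$. If $1\le i\le g$, call $v\in Q_I$ \emph{urgent} if $\xi(v)>2^{i-1}$ or if its degree in $H[Q_I]$ exceeds $D_i$. By~\eqref{eq:inv} and Mader's bound, the number of urgent vertices is at most
\[
\rho_is_I2^{-2\alpha(i-1)}+\frac{2^{t+1}s_I}{D_i}\le\frac a2\ell2^{\beta i}+\frac a2\ell2^{\beta i}\le|B_I| .
\]
So we can choose $P_I\subseteq Q_I$ of size $|B_I|$ that includes all of them. In every case, map $P_I$ bijectively to $B_I$. By~\eqref{eq:inv}, each vertex placed in $B_I$ has demand at most $|I|$.

\medskip\noindent\emph{Splitting the rest.}
Let $i\ge1$ and $F=H[Q_I\setminus P_I]$. Put $k_v=\max\{1,\deg_Fv\}$, so that $k_v\le D_i$. The costs $c(v)=\sqrt{k_v}$ satisfy $\mu(F)\le2^{t+2}A\ell2^i$. By Lemma~\ref{lem:ast}, we may apply Lemma~\ref{lem:split} with $\gamma=1/2$, $\phi=\xi^{2\alpha}$ and $\phi_0=2^{2\alpha i}$. This divides $V(F)$ into sets $Q_J$ of size $s_J$ for the two children $J$ of $I$. All edges between them meet a set $S$ with
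\[
\sum_{v\in S}\sqrt{k_v}\le C_1(\ell2^i)^{1/2},\qquad C_1=C_1(\alpha,t).
\]
For each $v\in S$, raise the demand of $v$ to at least $\sqrt{2^ik_v/\kappa}$. Also raise the demand of each neighbour of $v$ in $F$ to at least $\sqrt{2^i/(\kappa k_v)}$. Every edge $uv$ between the two sets now satisfies
\begin{equation}\label{eq:product}
\kappa\,\xi(u)\xi(v)\ge2^i .
\end{equation}

\medskip\noindent\emph{Maintaining~\eqref{eq:inv}.}
The old demands in $F$ are at most $2^{\min\{i-1,g\}}$. The new values are at most $\sqrt{2^iD_i/\kappa}$, which is at most $2^{i-1}$ if $i\le g$ and at most $2^g$ if $i>g$. This gives the first part of~\eqref{eq:inv} for the children.

Since $k_v^\alpha\le k_v^{1-\alpha}\le D_i^{\beta/2}\sqrt{k_v}$, raising the demands increases $\sum\xi^{2\alpha}$ by at most
\[
\Big(\frac{2^i}{\kappa}\Big)^{\alpha}\sum_{v\in S}\big(k_v^\alpha+k_v^{1-\alpha}\big)\le2C_1\kappa^{-\alpha}\ell^{1/2}\,2^i\,(D_i2^{-i})^{\beta/2}.
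\]
Each child has $s_J\ge a\ell2^{i-1}$, and $s_I/|V(F)|\le1+5a^{-1}2^{-2\alpha i}$. So the second part of~\eqref{eq:inv} holds for the children if we define
\[
\rho_{i-1}=\big(1+5a^{-1}2^{-2\alpha i}\big)\rho_i+\frac{2}{a\ell}\,2^{-\beta i}+\frac{4C_1}{a\kappa^{\alpha}}\,(D_i2^{-i})^{\beta/2}.
\]
Now $D_i2^{-i}=D2^{-\beta i}$ for $i\le g$, and $D_i2^{-i}\le2^{g-i}$ for $i>g$. As $\beta>0$, the sum $\sum_i(D_i2^{-i})^{\beta/2}$ is bounded in terms of $\alpha$ and $t$. So are $\sum_i2^{-\beta i}$ and $\prod_i(1+5a^{-1}2^{-2\alpha i})$. Hence $\rho_i\le C_2(\ell^{-1}+\kappa^{-\alpha})$ for all $i$, with $C_2=C_2(\alpha,t)$. This is at most $a/(4A)$ if $\ell_0$ and $\kappa$ are large.

\medskip\noindent\emph{Checking the edges.}
Let $uv$ be an edge of $H$, and let $I$ be the smallest tile with $u,v\in Q_I$. Then $u$ and $v$ are placed in bags $B_J$ and $B_{J'}$ with $J,J'\subseteq I$. If one of them lies in $P_I$, then $|J||J'|\ge|I|$. Otherwise they were separated at $I$, and~\eqref{eq:product} gives $\kappa|J||J'|\ge|I|$. In both cases their images are adjacent by (S2).
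\end{proof}

\subsection{Probabilistic lemmas which supply the two structures}

\subsubsection{A scaffold for $\alpha<1/2$}

\begin{lemma}\label{lem:scaffold}
Let $0<\alpha<1/2$, $\kappa\ge1$, $\ell_1\ge12/a$ and $\nu\ge12\pi\kappa\ell_1$. Let $h=h(n)$ satisfy $12/a\le\ell\le\ell_1$, and let $g$ be the largest integer with $2^g\le n/(4\nu)$. Then $g\le h$, and a.a.s.\ $\Gn$ has an $(h,g,\kappa)$-scaffold.
\end{lemma}

\begin{proof}
We have $g\le h$ because $\nu\ge\ell$. We begin by moving the vertices to integer positions. Let $E_1,E_2,\dots$ be independent exponential variables of mean one, and put $\Gamma_j=E_1+\dots+E_j$. The angles of the vertices, in increasing order, can be realised as $2\pi\Gamma_j/\Gamma_{n+1}$ for $j\le n$, with independent weights attached.

Call the integers $z_j=\lceil E_1\rceil+\dots+\lceil E_j\rceil$, $j\ge1$, \emph{occupied sites}, and identify the $j$th vertex with $z_j$. The variables $\lceil E_j\rceil$ are geometric. So the positive integers are occupied independently, each with probability $1-1/e>1/2$. We give the occupied sites beyond $z_n$ independent weights as well. A.a.s.\ $n\le z_n\le2n$ and $\Gamma_{n+1}\ge n/2$. In that case vertices at sites $z$ and $z'$ have angular distance at most $4\pi|z-z'|/n$.

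Fix an integer $M\in[n,2n]$. Split $\{1,\dots,M\}$ into $2^h$ consecutive runs whose sizes differ by at most one, and identify them in order with the tiles of level $0$. A tile $I$ then consists of between $\ell|I|/2$ and $3\ell|I|$ sites. The \emph{home} of an occupied site of weight $w$ is the tile of level $\min\{\lfloor\log_2w\rfloor,g\}$ that contains it. By Lemma~\ref{lem:weights}, a tile $I$ of level $i\le g$ is the home of at least $4a\ell|I|^\beta$ sites in expectation. Give it the \emph{quota} $b_I=\lceil a\ell|I|^\beta\rceil\le2a\ell|I|^\beta$.

A \emph{branch} is a subtree $\Ac$ of the tree of tiles whose top tile has level $g$. Call it \emph{deficient} if fewer than $\sum_{I\in\Ac}b_I$ sites have their home in $\Ac$. The number of such sites is a sum of independent indicators. If $\Ac$ has $k$ tiles, Lemma~\ref{lem:chernoff} bounds the probability that it is deficient by
\[
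\exp\Big(-\frac{a\ell}2\sum_{I\in\Ac}|I|^\beta\Big)\le\exp\big(-3k-3\cdot2^{\beta g}\big).
\]
There are at most $4^k$ branches with $k$ tiles and a given top tile. So the probability that some branch is deficient, for some $M$, is at most $(n+1)2^{h-g}\exp(-3\cdot2^{\beta g})$. This tends to zero, because $2^g>n/(8\nu)$ and $\beta>0$. We may therefore take $M=z_n$ and assume that no branch is deficient.

Let each tile $I$ of level at most $g$ make $b_I$ requests, each of which can be served by any vertex whose home contains $I$. Given a set of requests, their tiles and the ancestors of these up to level $g$ form a disjoint union of branches. Every vertex with its home in this union can serve one of the requests. Thus Hall's condition holds, and all requests can be served by distinct vertices. Put the vertices that serve $I$ into $B_I$. Put each remaining vertex into the bag of the level $0$ tile that contains its site. This adds at most $3\ell$ vertices to each such bag, so (S1) holds.

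For (S2), let $u\in B_I$ and $v\in B_J$, and let $L\supseteq I\cup J$ have $|L|\le\kappa|I||J|$. The homes $I^*$ of $u$ and $J^*$ of $v$ satisfy $I\subseteq I^*$, $J\subseteq J^*$, $|I^*|\le w_u$ and $|J^*|\le w_v$. The largest of $L$, $I^*$ and $J^*$ contains the other two, and its length is at most $\kappa w_uw_v$. So the sites of $u$ and $v$ differ by at most $3\ell\kappa w_uw_v$. Their angular distance is at most $12\pi\ell\kappa w_uw_v/n\le\nu w_uw_v/n$, and they are adjacent by Lemma~\ref{lem:adj}.
\end{proof}

\subsubsection{An almost spanning tower for $\alpha<1$}

For $\alpha\ge1/2$ the quotas no longer grow with the level, and we discard the irregular parts instead of repairing them.

\begin{lemma}\label{lem:tower}
Let $0<\alpha<1$ and $0<\eps\le1/2$. For every sufficiently large even $p$ and all sufficiently large $\ell_0$, the following holds for $\nu\ge2\pi8^p\ell_0$. If $h=h(n)$ is a multiple of $p$ with $\ell_0\le\ell\le2^p\ell_0$, then a.a.s.\ $\Gn$ has a $(p,\ell)$-tower of size at least $(1-\eps)n$.
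\end{lemma}

\begin{proof}
Put $\eta=\eps/4$, and let $p\ge8$ satisfy $2^{-\alpha p}\le\eta$. A Poisson variable of mean $(1-\eta)n$ is a.a.s.\ at most $n$. So it suffices to find the tower when the number of points is such a variable, and then the points form a Poisson process.

Identify $[0,2^h)$ linearly with the circle of angles. For a tile $I$ of level $pk$, which we give rank $k$, let $\hat B_I$ be the set of points with angle in $I$ and weight in $[2^{q(k-1)},2^{qk})$. These blocks are disjoint. Two points in the blocks of $I$ and its children have angular distance at most $2\pi\ell2^{pk}/n$, and the product of their weights is at least $2^{p(k-2)}$. So (T3) holds by Lemma~\ref{lem:adj}.

By Lemma~\ref{lem:weights}, $|\hat B_I|$ is a Poisson variable with mean between $8ay_k$ and $y_k$. For $k=1$ the mean is at least $(1-2\eta)y_1$. Call the block \emph{regular} if $ay_k\le|\hat B_I|\le2y_k$ and, in case $k=1$, also $|\hat B_I|\ge(1-3\eta)y_1$. By Chebyshev's inequality, it is irregular with probability at most
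\[
\delta_k:=\min\{a,\eta\}^{-2}\,\ell_0^{-1}\,2^{-(1-\alpha)pk}.
\]
Take $\ell_0$ so large that $\delta:=\sum_k\delta_k\le\eta/4$.

Define $X_I$ and $Y_I$ recursively. If $k=1$, let $X_I=0$. Otherwise let $X_I$ be the average of $Y_J$ over the $2^p$ children $J$ of $I$; these variables are independent and identically distributed. Call $I$ \emph{good} if its block is regular and $X_I\le1/2$. Put $Y_I=X_I$ if $I$ is good, and $Y_I=1$ otherwise. Thus $X_I$ is the proportion of rank one tiles in $I$ that lie in some tile of rank less than $k$ which is not good.

Let $m_k$ and $v_k$ be the mean and variance of $Y_I$, with $m_0=v_0=0$, and let $\pi_k$ be the probability that $I$ is not good. We have $0\le Y_I-X_I\le1$, and $Y_I=X_I$ when $I$ is good. As long as $m_{k-1}\le1/4$, this and Chebyshev's inequality give
\[
\pi_k\le\delta_k+16\cdot2^{-p}v_{k-1},\qquad m_k\le m_{k-1}+\pi_k,\qquad v_k\le2\cdot2^{-p}v_{k-1}+2\pi_k\le\tfrac12v_{k-1}+2\delta_k .
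\]
Summing, we obtain $\sum_{j\le k}v_j\le4\delta$ and then $m_k\le2\delta\le\eta/2$. So the condition on the mean persists for all $k$. The last recursion also shows that $v_k\to0$ as $k\to\infty$, uniformly in $n$. The top tile has rank $h/p\to\infty$, so a.a.s.\ it has $Y_I\le\eta$, and in particular it is good.

Keep the good tiles all of whose ranked ancestors are good. Regularity gives (T1), because $\hat s_I\le2\ell2^{pk}\sum_{j\ge0}2^{-\alpha pj}\le A\ell2^{pk}$. Below a kept tile of rank $k\ge2$, at least half of the $2^{p(k-1)}$ rank one tiles are kept. Each has at least $\ell2^p/2$ points in its block, which gives (T2). The size of the tower is at least $(1-\eta)(1-3\eta)n\ge(1-\eps)n$.
\end{proof}

\subsubsection{Deriving Theorems~\ref{thm:minor} and~\ref{thm:sep}}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Take $\kappa$ and $\ell_0\ge12/a$ from Lemma~\ref{lem:minor}, and choose $h$ with $\ell_0\le\ell\le2\ell_0$. For $\nu\ge\nu_1:=24\pi\kappa\ell_0$, Lemma~\ref{lem:scaffold} a.a.s.\ provides an $(h,g,\kappa)$-scaffold with $2^g>n/(8\nu)$. Then $2^{2g-h}\ge n/(8\nu)^2$, and Lemma~\ref{lem:minor} applies.
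\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Each of (ii) and (iv) clearly implies (iii), and we showed in Section~3 that (iii) implies (i). Lemmas~\ref{lem:tower} and~\ref{lem:bounded} show that (i) implies (ii).

Finally, let $\alpha<1/2$ and assume (i). Take $p$ and $\ell_0\ge12/a$ from Lemma~\ref{lem:bounded}, and choose a multiple $h$ of $p$ with $\ell_0\le\ell\le2^p\ell_0$. For $\nu\ge12\pi8^p\ell_0$, Lemma~\ref{lem:scaffold} a.a.s.\ provides an $(h,g,4^p)$-scaffold, and $g\ge h/2$ for large $n$. Lemma~\ref{lem:totower} turns it into a tower of size $n$, and Lemma~\ref{lem:bounded} gives (iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:grid}]
Every $m$-vertex subgraph of $\mathbb Z^d$ has a separator of size $O(m^{1-1/d})$; this follows from the separator theorem of~\cite{MTTV}, iterated a bounded number of times to reach the balance $1/2$. So the positive statements are instances of Theorem~\ref{thm:sep}.

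Now let $\alpha>1/d$, and let $k$ be minimal with $m=k^d\ge\eps n$. We may assume $m\le n$. By Theorem~\ref{thm:cut} and Markov's inequality, a.a.s.\ every $m$-vertex subgraph of $\Gn$ has a separator of size $o(n^{1-1/d})$. But every separator of $[k]^d$ has $\Omega(k^{d-1})$ vertices, by the isoperimetric inequality in the grid~\cite{BL}.
\end{proof}

\end{document}
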